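\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rrr}{{\mathbb R}}
\DeclareMathOperator{\link}{link}
\newcommand{\zetabar}{\bar{\zeta}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}

\begin{document}

\title{Doubling and the Eulerian relation for Whitney stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg, Goresky and Readdy proved that the strata of a compact
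Whitney stratified set, weighted by the Euler characteristics of their
links, form an Eulerian quasi-graded poset. Their theorem extends the
$\cd$-index from polytopes to stratified spaces.

We give a short proof by induction on the number of strata. Removing a
tube around one closed stratum and doubling what remains deletes that
stratum and leaves the other links unchanged. The Eulerian relation
for the space is then a linear combination of the relations for the
double and for one link. No control data, triangulations or sheaves
are needed.
\end{abstract}

\section{Introduction}

In this paper we give an elementary proof that the face poset of a
compact Whitney stratified space is Eulerian.

The face lattice of a convex polytope has M\"obius function
$(-1)^{\rho(x,y)}$, where $\rho(x,y)$ is the difference in rank. Bayer
and Billera~\cite{Bayer_Billera} showed that this one property
accounts for all linear relations among the flag numbers of polytopes,
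and the $\cd$-index of Bayer and Klapper~\cite{Bayer_Klapper} records
the flag numbers with those relations eliminated. Ehrenborg, Goresky
and Readdy~\cite{EGR} carried this theory over to {\em quasi-graded
posets}. Such a poset is finite and comes with a strictly increasing
rank function~$\rho$ and with weights $\zetabar(x,y)$ for $x \leq y$,
normalized by $\zetabar(x,x)=1$. It is {\em Eulerian} if
\begin{equation}
  \sum_{x \leq y \leq z}
  (-1)^{\rho(x,y)} \cdot \zetabar(x,y) \cdot \zetabar(y,z)
  = \delta_{x,z}
\label{equation_Eulerian}
\end{equation}
for all $x \leq z$, and then each of its intervals has a
$\cd$-index~\cite[Theorem~4.2]{EGR}. Their main
result~\cite[Theorem~6.10]{EGR} is that~\eqref{equation_Eulerian}
holds for the strata of a Whitney stratification when the weights are
the Euler characteristics of links. See Theorem~\ref{theorem_main}.

The proof in~\cite[Sections~7--9]{EGR} treats all strata at once. It
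chooses Thom--Mather control data, truncates each stratum to a
manifold with corners, presents each corner as an iterated fibration,
and evaluates an inclusion--exclusion sum over chains of strata.

There are other ways to reach relations of this kind. Chen and
Yan~\cite{Chen_Yan} had earlier obtained Dehn--Sommerville equations
for stratified polyhedra in terms of Euler characteristics of links.
For subanalytic sets, relation~\eqref{equation_Eulerian} says that
duality of constructible functions is an involution which preserves
the Euler integral; see Schapira~\cite{Schapira}
and~\cite[Section~9.7]{Kashiwara_Schapira}. For a general Whitney
stratification one can appeal to Goresky's triangulation
theorem~\cite{Goresky} or to the theory of constructible
sheaves~\cite{Schurmann}. For instance,
identity~\eqref{equation_global} below follows from Poincar\'e duality
on the strata and the formula in~\cite[Theorem~2.1]{Simon}, applied to
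the derived direct image of the constant sheaf on a stratum. Such
deductions are brief, but the theorems they quote are substantial and
are themselves built on control data.

Our proof uses a single tubular neighborhood of a single compact
stratum $X$. Cut out the tube and glue two copies of the remainder
along the cut. The result is again a compact Whitney stratified set.
The stratum $X$ has disappeared, the links of the other strata are the
same as before, and the Euler characteristic of a stratum $Y$ has become
$$
  2 \cdot \chi(Y) - \chi(X) \cdot \zetabar(X,Y).
$$
This is shown in Section~\ref{section_double}. Since the double and
the link of $X$ both have fewer strata, the theorem follows by
induction in Section~\ref{section_relation}. There are no corners and
no sums over chains. Duality enters only through the case of one
stratum: a closed manifold of odd dimension has Euler characteristic zero.

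These two sections are the whole proof for a reader who grants the
standard facts on tubes, links and transversality recalled in
Section~\ref{section_stratified}, which are also taken as known
in~\cite{EGR}. One of these facts is a weak form of Thom's first
isotopy lemma. To show that no difficulty is concealed there, we
derive all of them directly from Whitney's conditions in
Section~\ref{section_standard}.

The double is not new. It is the elementary unfolding of Thom--Mather
spaces found in Verona~\cite{Verona} and in Brasselet, Hector and
Saralegi~\cite{BHS}; see also Debord and Lescure~\cite{Debord_Lescure}.
The passage from an interval of the face poset to a link is taken
from~\cite{EGR}, and Section~\ref{section_standard} adapts arguments
of Mather~\cite{Mather}. Our contribution is the inductive proof of
the Eulerian relation by doubling, which we have not found in the
literature. In the concluding remarks we use the same construction to
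obtain a recursion for the $\cd$-index and to treat non-compact spaces.

\section{Stratified sets and their face posets}
\label{section_stratified}

Manifolds are smooth, second countable and of pure dimension, but need
not be connected. They have no boundary unless one is mentioned.

\begin{definition}
A {\em Whitney stratified set} is a closed subset $W$ of a manifold
$M$ with a partition into finitely many non-empty submanifolds, its
{\em strata}, such that any two distinct strata $X$ and $Y$ satisfy the
following. If $x_i \in X$ and $y_i \in Y$ both tend to $x \in X$, and
if in a chart the lines through $x_i$ and $y_i$ tend to $\ell$ and the
spaces $T_{y_i}Y$ tend to $\tau$, then $\tau$ contains $T_xX$ and $\ell$.
\end{definition}

This condition does not depend on the chart. A {\em tube} around a
stratum $X$ is a tubular neighborhood $T \subseteq M$ with its
projection $\pi : T \to X$ and its squared norm $r : T \to [0,\infty)$,
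taken in some metric on the normal bundle. Near each point of $X$
there are coordinates $(u,v)$ in which $X = \{v=0\}$,
$\pi(u,v) = (u,0)$ and $r = |v|^2$.

A {\em normal slice} at $x \in X$ is a submanifold $N$ through $x$
with $T_xM = T_xX \oplus T_xN$. A {\em normal sphere} $S$ at $x$ is a
sphere of sufficiently small radius about $x$ in a chart of $N$. For a
stratum $Y \neq X$ the {\em link} is $\link_Y(x) = S \cap Y$.
In~\cite{EGR} the slice is intersected with a small sphere in a chart
of $M$; by the Morse lemma this is a normal sphere.

The next four lemmas are classical~\cite{GWPL,Goresky_MacPherson,Mather}.
Proofs are included in Section~\ref{section_standard}.

\begin{lemma}
Let $X$ be a stratum with a tube, and let $f$ be a smooth map, defined
near $X$, whose restriction to $X$ is a submersion. Then in some
neighborhood of $X$ the map $(f,r)$ is a submersion on every stratum
$Y \neq X$.
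\label{lemma_tube}
\end{lemma}

The case $f = \pi$ shows that $\dim X < \dim Y$ whenever $X$ meets
$\overline{Y}$ and $X \neq Y$. In particular, a stratum of least
dimension is closed.

\begin{lemma}[Thom]
Let $f : M \to B$ be a smooth map which is proper on $W$ and is a
submersion on every stratum. Then its restriction to each stratum is a
fiber bundle over $B$, possibly with empty fibers. This bundle is
trivial if $B$ is diffeomorphic to $\Rrr^k$.
\label{lemma_Thom}
\end{lemma}

\begin{lemma}
A normal sphere at $x \in X$ is disjoint from $X$ and transverse to
all strata. The homology of $\link_Y(x)$ is independent of the normal
sphere and is locally constant as $x$ varies in $X$.
\label{lemma_link}
\end{lemma}

\begin{lemma}
Let $\varphi : M' \to M$ be a smooth map transverse to all strata of
$W$. Then $\varphi^{-1}(W)$ is Whitney stratified by the non-empty sets
$Y' = \varphi^{-1}(Y)$, and these have the same codimensions as the
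strata $Y$. For $x' \in X'$ and every stratum $Y \neq X$, suitable
normal spheres give $\link_{Y'}(x') \cong \link_Y(\varphi(x'))$. In
particular, the latter is empty if $Y'$ is empty.
\label{lemma_pullback}
\end{lemma}

We write $\chi$ for the Euler characteristic of rational singular
homology. It is defined for links and for the strata of a compact $W$;
see Corollary~\ref{corollary_double}. Call $W$ {\em uniform} if
$\chi(\link_Y(x))$ depends only on $Y$ and on the stratum $X$
containing $x$. In this case set
$$
  \zetabar(X,Y) = \chi(\link_Y(x)) \quad \text{for } Y \neq X,
  \qquad \text{and} \qquad \zetabar(X,X) = 1.
$$
The stratifications in~\cite{EGR} are uniform: for a connected stratum
this is Lemma~\ref{lemma_link}, and the components of a disconnected
stratum are required there to have isomorphic links. By
Lemma~\ref{lemma_pullback}, a transverse preimage of a uniform set is
uniform, with $\zetabar(X',Y') = \zetabar(X,Y)$.

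\begin{definition}[Ehrenborg--Goresky--Readdy]
Let $W$ be a uniform Whitney stratified set satisfying the frontier
condition, that is, the closure of every stratum is a union of strata.
The {\em face poset} of $W$ consists of the strata, with $X \leq Y$
when $X \subseteq \overline{Y}$, and an extra least element~$\hz$. Its
rank function is $\rho(\hz) = 0$ and $\rho(Y) = \dim Y + 1$. Its
weights are the numbers $\zetabar(X,Y)$ above, together with
$\zetabar(\hz,Y) = \chi(Y)$ and $\zetabar(\hz,\hz) = 1$.
\label{definition_face_poset}
\end{definition}

\begin{theorem}[Ehrenborg--Goresky--Readdy]
Let $W$ be as in Definition~\ref{definition_face_poset}. If $W$ is
compact then its face poset is an Eulerian quasi-graded poset. For
arbitrary closed $W$, relation~\eqref{equation_Eulerian} holds on every
interval $[X,Z]$ with $X \neq \hz$, and on $[\hz,Z]$ whenever
$\overline{Z}$ is compact.
\label{theorem_main}
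\end{theorem}

Compactness is assumed in the introduction of~\cite{EGR} but is not
repeated in the statement of the theorem there. It cannot be omitted
for the intervals $[\hz,Z]$.

\begin{example}
Let $W = M = \Rrr$ with one stratum $Z$. Then $\rho(Z) = 2$ and
$\zetabar(\hz,Z) = 1$, so the sum in~\eqref{equation_Eulerian} over
$[\hz,Z]$ equals $2$.
\label{example_line}
\end{example}

\section{The double}
\label{section_double}

The {\em double} of a manifold with boundary is the union of two
copies of it along the boundary. We double all strata simultaneously
by means of one equation, $t^2 = h$.

\begin{proposition}
Let $W \subseteq M$ be a compact Whitney stratified set and let $X$ be
a stratum of least dimension. There is a proper smooth map
$\varphi : M' \to M$, transverse to all strata and with image disjoint
from $X$, such that for each stratum $Y \neq X$:
\begin{enumerate}
\item[(a)] $Y' = \varphi^{-1}(Y)$ is homeomorphic to the double of a
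manifold with boundary $Y_+$, which is a deformation retract of $Y$;
\item[(b)] $\partial Y_+$ is a fiber bundle over $X$ with fibers
$\link_Y(x)$.
\end{enumerate}
\label{proposition_double}
\end{proposition}
\begin{proof}
The stratum $X$ is compact. By Lemma~\ref{lemma_tube}, after shrinking
a tube and rescaling $r$, we may assume that $T = \{r < 3\}$ is an open
disc bundle and that $(\pi,r) : T - X \to X \times (0,3)$ is a
submersion on each stratum. This map is proper, and so is
$r : T - X \to (0,3)$. Put $Y_+ = Y - \{r < 1\}$, a manifold with
boundary $Y \cap \{r = 1\}$. Lemma~\ref{lemma_Thom} applied to
$(\pi,r)$ gives~(b), since the fiber over $(x,\epsilon)$ is a link for
small $\epsilon$. Applied to $r$, it identifies $Y \cap T$ with
$\partial Y_+ \times (0,3)$, with $r$ as second coordinate. Hence $Y$
deformation retracts onto $Y_+$.

Choose a smooth function $h : M \to \Rrr$ which equals $r-1$ on
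$\{r \leq 2\}$ and is positive elsewhere. Define
$$
  M' = \{ (p,t) \in M \times \Rrr \: : \: t^2 = h(p) \},
  \qquad \varphi(p,t) = p .
$$
Since $0$ is a regular value of $h$, the set $M'$ is a manifold. The map
$\varphi$ is proper, and its image $\{h \geq 0\}$ misses $X$. Where
$t \neq 0$ it is a local diffeomorphism. Where $t = 0$ the image of
$d\varphi$ is the hyperplane $\ker dr$, which is transverse to each
stratum through $p$ because $r$ is a submersion on that stratum.
Finally, $Y'$ is the union of the graphs of $\sqrt{h}$ and $-\sqrt{h}$
over $Y_+$, and these meet exactly along $\partial Y_+$.
\end{proof}

We call $W' = \varphi^{-1}(W)$ the {\em double of $W$ along $X$}. By
Lemma~\ref{lemma_pullback} it is a compact Whitney stratified set with
one stratum fewer than $W$.

\begin{corollary}
The strata of a compact Whitney stratified set, and the links in any
Whitney stratified set, have finite-dimensional homology. If $W$ is
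compact and uniform, then the strata of its double along $X$ satisfy
\begin{equation}
  \chi(Y') = 2 \cdot \chi(Y) - \chi(X) \cdot \zetabar(X,Y)
  \qquad \text{and} \qquad
  \zetabar(Y',Z') = \zetabar(Y,Z) .
\label{equation_double}
\end{equation}
\label{corollary_double}
\end{corollary}
\begin{proof}
The stratum $X$ is a compact manifold, and any other stratum $Y$ is
homotopy equivalent to $Y_+$, which is a retract of $Y'$. Finiteness
for strata follows by induction on their number. A non-empty link is a
stratum of the compact Whitney stratified set $S \cap W$, by
Lemmas~\ref{lemma_link} and~\ref{lemma_pullback}.

The Euler characteristic is multiplicative for bundles over a compact
manifold, by Mayer--Vietoris over a finite good cover of the base. Thus
(b) gives $\chi(\partial Y_+) = \chi(X) \cdot \zetabar(X,Y)$, while (a)
and Mayer--Vietoris give
$\chi(Y') = 2 \cdot \chi(Y) - \chi(\partial Y_+)$. The second identity
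is Lemma~\ref{lemma_pullback}.
\end{proof}

\begin{example}
Stratify a closed disc by a boundary point $X$, the remaining open
arc~$Y$ of the boundary, and the interior $Z$. Here
$\zetabar(X,Y) = 2$ and $\zetabar(X,Z) = 1$. The double along $X$ is a
disc whose strata are the boundary circle $Y'$ and the interior $Z'$,
in agreement with $\chi(Y') = 2-2$ and $\chi(Z') = 2-1$. Doubling
again, along $Y'$, gives a $2$-sphere with one stratum.
\label{example_disc}
\end{example}

\section{The Eulerian relation}
\label{section_relation}

In the next proposition the sums run over all strata, so the partial
order plays no role.

\begin{proposition}
Let $W$ be a uniform Whitney stratified set. For distinct strata $X$
and $Z$,
\begin{equation}
  \sum_{Y} (-1)^{\dim Y} \cdot \zetabar(X,Y) \cdot \zetabar(Y,Z) = 0 .
\label{equation_local}
\end{equation}
If $W$ is compact, then for every stratum $Z$,
\begin{equation}
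  \sum_{Y} (-1)^{\dim Y} \cdot \chi(Y) \cdot \zetabar(Y,Z) = \chi(Z) .
\label{equation_global}
\end{equation}
\label{proposition_main}
\end{proposition}
\begin{proof}
We use induction on the number of strata. For empty $W$ there is
nothing to prove.

For~\eqref{equation_local}, let $S$ be a normal sphere at a point of
$X$. By Lemmas~\ref{lemma_link} and~\ref{lemma_pullback}, the compact
set $S \cap W$ is uniform and has fewer strata than $W$. Its strata are
the non-empty sets $S \cap Y$, of dimension $\dim Y - \dim X - 1$ and
Euler characteristic $\zetabar(X,Y)$. Hence~\eqref{equation_global}
for $S \cap W$ reads
$$
  \sum_{Y \neq X} (-1)^{\dim Y - \dim X - 1}
     \cdot \zetabar(X,Y) \cdot \zetabar(Y,Z) = \zetabar(X,Z) .
$$
This also holds when $S \cap Z$ is empty, since every term then
vanishes by Lemma~\ref{lemma_pullback}. Rearranging
gives~\eqref{equation_local}.

For~\eqref{equation_global}, let $X$ be a stratum of least dimension.
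It is a compact manifold, so its Euler characteristic vanishes if its
dimension is odd~\cite[Corollary~3.37]{Hatcher}. In other words,
\begin{equation}
  (-1)^{\dim X} \cdot \chi(X) = \chi(X) .
\label{equation_odd}
\end{equation}
Since $X$ is closed, $\zetabar(Y,X) = 0$ for $Y \neq X$, and
so~\eqref{equation_odd} is the case $Z = X$. For $Z \neq X$ apply the
induction hypothesis to the double along $X$. By~\eqref{equation_double},
\begin{align*}
  2 \cdot \chi(Z) - \chi(X) \cdot \zetabar(X,Z)
  & = \sum_{Y \neq X} (-1)^{\dim Y} \cdot
      \bigl( 2 \cdot \chi(Y) - \chi(X) \cdot \zetabar(X,Y) \bigr)
      \cdot \zetabar(Y,Z) \\
  & = 2 \sum_{Y \neq X} (-1)^{\dim Y} \cdot \chi(Y) \cdot \zetabar(Y,Z)
      + (-1)^{\dim X} \cdot \chi(X) \cdot \zetabar(X,Z) ,
\end{align*}
where the second step is~\eqref{equation_local}. Add
$\chi(X) \cdot \zetabar(X,Z)$ to both sides, use~\eqref{equation_odd}
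and divide by $2$ to obtain~\eqref{equation_global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
The function $\rho$ is strictly increasing by the remark after
Lemma~\ref{lemma_tube}, and~\eqref{equation_Eulerian} is trivial on
one-element intervals. If $X \not\leq Y$ then $X$ misses
$\overline{Y}$, so $\zetabar(X,Y) = 0$. Hence for strata $X < Z$ only
the terms with $X \leq Y \leq Z$ contribute to~\eqref{equation_local},
and multiplying by $(-1)^{\dim X}$ gives~\eqref{equation_Eulerian} on
$[X,Z]$. If $\overline{Z}$ is compact, then~\eqref{equation_global}
for the stratified set $\overline{Z}$ is
relation~\eqref{equation_Eulerian} on $[\hz,Z]$.
\end{proof}

\section{Tubes, fibrations and links}
\label{section_standard}

We now prove the four classical lemmas of
Section~\ref{section_stratified}. Nothing from
Sections~\ref{section_double} and~\ref{section_relation} is used.

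\begin{proof}[Proof of Lemma~\ref{lemma_tube}]
Suppose that $(f,r)$ fails to be a submersion on $Y$ at points $y_i$
tending to $x \in X$. In coordinates adapted to the tube write
$y_i = (u_i,v_i)$ and $x_i = (u_i,0)$. Passing to a subsequence, let
$T_{y_i}Y \to \tau$ and $(0,v_i)/|v_i| \to w$. Whitney's conditions
give $\tau \supseteq T_xX \oplus \Rrr w$. The differentials of
$(f,|v|)$ at $y_i$ tend to the linear map
$(df_x, \langle w, \cdot \rangle)$, which is surjective on
$T_xX \oplus \Rrr w$. So they are surjective on $T_{y_i}Y$ for large
$i$. As $r = |v|^2$ and $v_i \neq 0$, this is a contradiction.
\end{proof}

Lemma~\ref{lemma_Thom} concerns one stratum at a time. Unlike the full
isotopy lemma, it does not ask that the trivializations of different
strata fit together continuously. This is why its proof needs no
compatibility between tubes.

\begin{proof}[Proof of Lemma~\ref{lemma_Thom}]
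We may assume $B = \Rrr^k$. Fix a stratum $Z$ and discard all other
strata of dimension at least $\dim Z$; what remains is still closed.
For each stratum $X \neq Z$ choose any tube, with squared norm $r_X$.
For $O \subseteq M$ open, call a vector field $\xi$ on $Z \cap O$
{\em tame} if for each $X \neq Z$ we have $dr_X(\xi) = 0$ near
$X \cap O$.

We claim that if $g : O \to \Rrr^m$ is a submersion on all strata of
$W \cap O$, then every $e \in \Rrr^m$ has a tame lift, that is, a tame
field $\xi$ with $dg(\xi) = e$. Use induction on the number of strata
other than $Z$ which meet $O$. If there are none, any lift will do.
Otherwise let $X$ be one of least dimension, so that $X \cap O$ is
closed in $O$. By Lemma~\ref{lemma_tube} it has an open neighborhood
$V \subseteq O$ on which $(g,r_X)$ is a submersion on all other strata.
By induction there is a tame lift $\xi_1$ of $(e,0)$ on $V - X$ and a
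tame lift $\xi_2$ of $e$ on $O - X$. Let $\lambda$ be a smooth function
on $O$, supported in $V$ and equal to $1$ near $X \cap O$. Then
$\lambda \xi_1 + (1-\lambda) \xi_2$ is a tame lift of $e$.

Next, a tame lift $\xi$ on $Z$ of a vector $e$ under $f$ is complete.
Suppose that an integral curve $\gamma : [0,b) \to Z$ with $b < \infty$
cannot be continued. The closure $K$ of its image is compact, as $f$ is
proper on $W$, and hence $K \not\subseteq Z$. Let $X \neq Z$ be a
stratum of least dimension meeting $K$. Then
$K \cap X = K \cap \overline{X}$ is compact, so it has a compact
neighborhood $C$ in the tube of $X$ such that $dr_X(\xi) = 0$ on
$Z \cap C$. On $K \cap \partial C$ we have $r_X \geq \delta$ for some
$\delta > 0$. Choose $t_0$ with $\gamma(t_0) \in C$ and
$r_X(\gamma(t_0)) < \delta$. As long as $\gamma$ stays in $C$ the value
of $r_X$ is constant, so $\gamma$ never reaches $\partial C$ after time
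$t_0$. Thus $\gamma([t_0,b))$ lies in a compact subset of $C$ on which
$r_X$ is a positive constant. This contradicts $K \cap X \neq \emptyset$.
The same argument applies to $-\xi$.

Finally, let $\Phi^1, \ldots, \Phi^k$ be the flows of tame lifts of the
standard basis of $\Rrr^k$. Then
$(z,t) \mapsto \Phi^1_{t_1} \circ \cdots \circ \Phi^k_{t_k}(z)$ is a
diffeomorphism from $(Z \cap f^{-1}(0)) \times \Rrr^k$ to $Z$ over
$\Rrr^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_link}]
Extend the chart $v$ of $N$ to a chart $(u,v)$ of $M$, centered at $x$,
with $X = \{v=0\}$ and $N = \{u=0\}$. Put
$U_\delta = \{|u| < \delta, \, |v|^2 < \delta\}$. For small $\delta$,
Lemma~\ref{lemma_tube} shows that the proper map
$$
  (u,|v|^2) : U_\delta - X \longrightarrow
  \{|u| < \delta\} \times (0,\delta)
$$
is a submersion on every stratum. The normal spheres are fibers of this
map, which proves transversality. By Lemma~\ref{lemma_Thom} the map
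makes $Y \cap U_\delta$ a trivial bundle, and its fibers include links
at all points of $X \cap U_\delta$. The inclusions into
$Y \cap U_\delta$ of a fiber and of $Y \cap U_\eta$, for
$\eta < \delta$, are therefore homotopy equivalences. So the homology of
the link is the inverse limit of the homology of $Y \cap U$ over all
neighborhoods $U$ of $x$, which involves no choices, and it is constant
along $X \cap U_\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_pullback}]
By transversality each non-empty $Y'$ is a submanifold of the same
codimension as $Y$. The sets $M' \times Y$ form a Whitney
stratification of $M' \times W$, and the graph of $\varphi$ is
transverse to them. So it suffices to check Whitney's conditions when
$\varphi$ is the inclusion of a submanifold $P$, which we take to be
linear in a chart. Given sequences $x_i \in X \cap P$ and
$y_i \in Y \cap P$ as in the definition, pass to a subsequence with
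$T_{y_i}Y \to \tau$. The space $\tau$ contains $T_xX$, so it is
transverse to $P$. Hence $T_{y_i}(Y \cap P) = T_{y_i}Y \cap P$ tends to
$\tau \cap P$, which contains both $T_x(X \cap P)$ and $\ell$.

For the links, let $x = \varphi(x')$. By transversality $d\varphi$
induces an isomorphism from $T_{x'}M'/T_{x'}X'$ to $T_xM/T_xX$. So
$\varphi$ maps a small normal slice $N'$ at $x'$ diffeomorphically onto
a normal slice $N$ at $x$, carrying $N' \cap Y'$ onto $N \cap Y$. Now
take corresponding charts on $N'$ and $N$.
\end{proof}

\section{Concluding remarks}

Doubling also computes the $\cd$-index. The $\ab$-index $\Psi$ of an
interval is the sum, over chains $x_0 < \cdots < x_k$ from its bottom
to its top, of
$$
  \zetabar(x_0,x_1) \cdots \zetabar(x_{k-1},x_k) \cdot
  (\av-\bv)^{\rho(x_0,x_1)-1} \cdot \bv \cdots \bv \cdot
  (\av-\bv)^{\rho(x_{k-1},x_k)-1} ,
$$
where $\av$ and $\bv$ do not commute. The $\cd$-index is its expression
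in $\cv = \av+\bv$ and $\dv = \av\bv+\bv\av$. Let $W = \overline{Z}$ be
compact and let $X \neq Z$ be a stratum of least dimension $m$. The
chains through $X$ contribute
$\chi(X) \cdot (\av-\bv)^m \cdot \bv \cdot \Psi([X,Z])$ to
$\Psi([\hz,Z])$. Substituting~\eqref{equation_double} in the first
weight of each of the other chains gives
$$
  2 \cdot \Psi([\hz,Z])
  = \Psi([\hz,Z'])
  + \chi(X) \cdot (\av-\bv)^m \cdot \cv \cdot \Psi([X,Z]) .
$$
The last term vanishes for odd $m$, and for even $m$ we have
$(\av-\bv)^m = (\cv^2-2\dv)^{m/2}$. In Example~\ref{example_disc} the
right-hand side is $(\cv^2 - 2\dv) + \cv^2$, which recovers the value
$\cv^2 - \dv$ found in~\cite[Example~6.1]{EGR}.

One can also double at infinity. Let $W$ be uniform and let
$g : M \to [0,\infty)$ be a proper smooth function which is a
submersion on every stratum in the region $\{g > c\}$. Choose a regular
value $R > c$ of $g$ and put $Y_\infty = Y \cap \{g = R\}$. The
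construction of Section~\ref{section_double} with $h = R - g$ gives a
compact stratified set with $\chi(Y') = 2 \cdot \chi(Y) - \chi(Y_\infty)$.
Applying~\eqref{equation_global} to this set and to $W \cap \{g = R\}$
yields
$$
  \chi(Z) - \sum_Y (-1)^{\dim Y} \cdot \chi(Y) \cdot \zetabar(Y,Z)
  = \chi(Z_\infty) .
$$
For such spaces the Eulerian relation therefore holds on $[\hz,Z]$
exactly when $\chi(Z_\infty) = 0$. The value $2$ in
Example~\ref{example_line} counts the two ends of the line.

\end{document}
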